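# Stability and near-optimality of explicit dual control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit dual controllers plan their excitation along a deterministic prediction of the filter variance. This paper analyzes when they are stable and how much they lose against an optimal dual controller. Self-reflective model predictive control is shown to stabilize smooth nonlinear systems under small noise, even at an unobservable steady state, if arbitrarily small inputs restore observability. For linear plants with input-dependent sensors the result is global: one tuning gives mean-square stability for every sensor and noise level for which any controller does. In contrast, every fixed variance weight fails on some plant, for all horizons. Finally, for linear plants in continuous time, a convex program yields periodic affine controllers whose average cost is within the factor $4.484\ldots$ of the optimal dual control cost. This factor does not depend on the dimension, the sensor, or the noise, and it is the best possible.

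## 1. Introduction

If the input of a system influences the quality of its measurements, a controller has to regulate and to probe at the same time. This is Feldbaum's dual control problem [1, 3]. Its dynamic programming solution is rarely computable. Therefore, many practical schemes add a predicted filter variance to the objective of a model predictive controller (MPC) [7, 14]. The self-reflective MPC of Houska, Telen, Logist, and Van Impe [6] weights this variance with a backward Riccati recursion, so that the added term approximates the loss caused by estimation errors. Its authors leave closed-loop stability as an important open problem.

The question has remained open even for linear plants whose measurement matrix depends on the input. For this class, Sattar et al. [16] show that the optimal controller is not affine in the state estimate. Cao et al. [2] propose a belief-space MPC and list its stability as future work. Existing stability results cover other situations. For example, Schiller, Buschermöhle, and Müller [17] assume detectability uniformly in the input, while Flayac, Nair, and Shames [4] impose an observability constraint on the controller.

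Even less is known about the distance to the optimal dual controller. If probing and control use separate inputs, the two can be designed independently [12]. The sensor scheduling problem is then solved in continuous time by a convex program and fast switching, as shown by Le Ny, Feron, and Dahleh [10]. For a shared input, Maynard-Zhang et al. [11] show in the scalar case that certainty equivalence can lose an amount proportional to the horizon. We know of no computable controller with a dimension-independent multiplicative guarantee for this problem.

### 1.1 Contribution

Section 2 recalls the controller. Section 3 shows that for every fixed variance weight, including the nominal one, it diverges on some stabilizable system for all horizons. Section 4 proves that a sufficiently large weight and horizon remove this obstruction. Theorem 4.2 is a necessary and sufficient stability result for linear plants with Gaussian noise of any size. Theorem 4.3 treats nonlinear systems, including both examples of [6].

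Section 5 compares explicit probing with all nonlinear, history-dependent controllers. Theorem 5.3 bounds the cost ratio by

$$
\rho=\min_{0<\lambda<1}\Big(\lambda+\frac1{\lambda(1-\lambda)}\Big)=4.484\ldots ,
$$

and Section 6 shows that $\rho$ is exact. This is in contrast to Witsenhausen's problem, where affine controllers can lose an unbounded factor [13].

Several tools are borrowed. The storage function and long-horizon argument in Section 4 follow [5, 9], the filter error estimate follows [15], and repeating sensors to obtain detectability is known from sensor scheduling [8]. Section 5 builds on the information-form relaxation and fast switching of [10]. What is new in both sections is the treatment of an input that must serve feedback and probing together.

### 1.2 Notation

We write $|x|$ for the Euclidean norm, $|x|_M^2=x^\top Mx$, and $\|M\|$ for the spectral norm. The state dimension is $n$. A superscript $+$ denotes the next time step.

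## 2. Preliminaries

Sections 2–4 concern systems of the form

$$
x_{k+1}=f(x_k,u_k)+w_k,\qquad y_k=h(x_k,u_k)+v_k,
$$

where $u_k$ may depend on $y_0,\dots,y_{k-1}$. We assume $f(0,0)=0$ and denote the Jacobians of $f$ at the origin by $A$ and $B$. The stage cost is $l(x,u)=|x|_Q^2+|u|_R^2$.

**Assumption 1.** We have $Q\succeq0$ and $R\succ0$, the pair $(A,B)$ is stabilizable, and $(A,Q)$ is detectable.

Let $P$ be the stabilizing solution of the discrete-time algebraic Riccati equation, and set

$$
H=R+B^\top PB,\qquad K=H^{-1}B^\top PA,\qquad \Phi=K^\top HK .
$$

The state is estimated by an extended Kalman filter with variances $W,V\succ0$,

$$
\hat x^+=f\big(\hat x+L(y-h(\hat x,u)),u\big),\qquad
\Sigma^+=F(\hat x,u,\Sigma):=\hat A(\Sigma-L\hat C\Sigma)\hat A^\top+W .
$$

Here $\hat A$ and $\hat C$ are the state Jacobians of $f$ and $h$ at $(\hat x,u)$, and $L=\Sigma\hat C^\top(\hat C\Sigma\hat C^\top+V)^{-1}$.

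A *plan* is a sequence $u_0,\dots,u_{N-1}$. Starting from the current estimate $\xi_0=(z_0,\Sigma_0)$, it generates predictions $\xi_k=(z_k,\Sigma_k)$ by $z_{k+1}=f(z_k,u_k)$ and $\Sigma_{k+1}=F(z_k,u_k,\Sigma_k)$. Let $A_k,B_k$ be the Jacobians of $f$ along the plan. The backward recursion of [6] starts at $p_N=2Pz_N$, $P_N=2P$ and reads

$$
\begin{aligned}
G_k&=\nabla^2\big(l+p_{k+1}^\top f\big)(z_k,u_k)+[A_k\ B_k]^\top P_{k+1}[A_k\ B_k],\\
\Phi_k&=\tfrac12G_k^{xu}(G_k^{uu})^{-1}G_k^{ux},\qquad
P_k=G_k^{xx}-2\Phi_k,\qquad p_k=A_k^\top p_{k+1}+2Qz_k .
\end{aligned}
$$

The factor $\frac12$ of [6] is absorbed into $\Phi_k$. A plan is *regular* if all $G_k^{uu}\succ0$, in which case $\Phi_k\succeq0$. Self-reflective MPC with weight $\alpha>0$ minimizes

$$
\sum_{k=0}^{N-1}\big\{l(z_k,u_k)+\alpha\operatorname{Tr}(\Phi_k\Sigma_k)\big\}+|z_N|_P^2 \tag{2.1}
$$

over the regular plans, applies $u_0$, and repeats. Any measurable choice among the minimizers is allowed. The nominal weight is $\alpha=1$. Along the zero trajectory we have $\Phi_k=\Phi$.

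Two classes of systems are considered.

**Assumption 2 (linear plant).** We have $f=Ax+Bu$ and $h=C(u)x$ with $C$ continuous. The variables $x_0\sim\mathcal N(\hat x_0,\Sigma_0)$, $w_k\sim\mathcal N(0,W)$, and $v_k\sim\mathcal N(0,V)$ are independent, and $\Sigma_0\succ0$.

In this case the filter gives the exact Gaussian posterior under every controller [16]. Moreover, all plans are regular and $\Phi_k=\Phi$.

**Assumption 3 (nonlinear plant).** The functions $f$ and $h$ are three times continuously differentiable. There is an integer $\tau_0$ such that, for every $x$ in a neighborhood of the origin and every $\zeta>0$, some input sequence of length $\tau_0$ with $|u_k|\le\zeta$ makes the linearization along the noise-free trajectory from $x$ observable.

**Remark 2.1.** If $f$ and $h$ are real analytic, it is enough that one input sequence, of any amplitude, makes the linearization observable from $x=0$. A nonzero minor of the observability matrix remains nonzero for nearby $x$, and it cannot vanish on a ball of inputs. Both examples in [6] are polynomial, and a constant nonzero probing input gives such a sequence. ⋄

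## 3. Motivating Example

The prediction in (2.1) ignores that future measurements will move the estimate, and that the resulting feedback can spoil the sensor. This omission can be fatal. For a parameter $a>1$, consider

$$
x^+=ax+u+w^{(1)},\qquad d^+=w^{(2)},\qquad y=x+a^{-5/2}u\,d+v, \tag{3.1}
$$

with $Q,R,W,V$ equal to identity matrices. Assumptions 1 and 2 hold, and Theorem 4.2 will show that this system can be stabilized.

**Proposition 3.1.** *For every $\alpha>0$ there is an $a$ such that, for every horizon $N$ and every initial distribution, self-reflective MPC applied to (3.1) makes $\mathbb E x_k^2$ grow exponentially.*

*Proof.* After one step, $d$ acts as white measurement noise, and the filter for $x$ is scalar. With $t=(1+a^{-5}u^2)/\Sigma$ it reads

$$
\Sigma^+=\frac{a^2t\Sigma}{1+t}+1,\qquad \hat x^+=\mu+\omega g,\qquad \mu=a\hat x+u,\qquad \omega^2=\frac{a^2\Sigma}{1+t},
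$$

where $g$ is standard normal and independent of the past. The Riccati equation gives $0<a-K\le1/a$. Up to a constant, (2.1) equals $H\sum_k\{(u_k+Kz_k)^2+\alpha K^2\Sigma_k\}$.

The plan $u_k=-Kz_k$ has $\sum_k u_k^2\le2a^2\hat x^2$ for $a\ge2$, and $\Sigma_{k+1}\le a^2(1+a^{-5}u_k^2)+1$. Comparison with this plan shows that the applied input satisfies

$$
(u+K\hat x)^2\le2\alpha a\hat x^2+\alpha a^2(a^2+1)N .
$$

Hence there is an $M=M(a,\alpha,N)\ge a^2$ such that $|\hat x|\ge M$ implies $|\mu|=O(\sqrt a)|\hat x|$. Here and below, asymptotic notation refers to $a\to\infty$ with $\alpha$ fixed, uniformly in $N$.

Consider the region

$$
\mathcal R=\{1\le\hat x^2/\Sigma\le a^3,\ \ \hat x^2\Sigma\ge M^4\}.
$$

In $\mathcal R$ we have $|\hat x|\ge M$, so that $t=(1+o(1))\,a^{-3}\hat x^2/\Sigma$ and $\Sigma^+=(1+o(1))\,\hat x^2/(a(1+t))$. For large $a$ this gives

$$
\frac12\le\frac{\omega}{\sqrt{\Sigma^+}}\le2a^{3/2},\qquad \frac{|\mu|}{\sqrt{\Sigma^+}}=O(a),\qquad \omega^2\Sigma^+\ge\frac a5\,\hat x^2\Sigma .
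$$

Call a step *expanding* if $g$ has the sign of $\mu$ (positive if $\mu=0$) and

- $|g|\in[2,3]$, in the case $\omega\le a\sqrt{\Sigma^+}$;
- $|g|\in[\frac18,\frac14]$, in the other case.

This has conditional probability at least $1/50$. After an expanding step we have $1\le|\hat x^+|/\sqrt{\Sigma^+}\le a^{3/2}$ and $|\hat x^+|\ge\omega/8$. Thus $\hat x^2\Sigma$ is multiplied by at least $a/320$, and the estimate stays in $\mathcal R$. Since $\hat x^2\ge(\hat x^2\Sigma)^{1/2}$ in $\mathcal R$, starting there gives

$$
\mathbb E x_k^2\ \ge\ \mathbb E\hat x_k^2\ \ge\ M^2\Big(\tfrac1{50}\sqrt{a/320}\Big)^k ,
$$

which grows exponentially for large $a$.

Finally, $\mathcal R$ is reached with positive probability. Indeed, $\hat x^+$ has a positive density, and a sufficiently large $|\hat x|$ gives $t\ge1$ and hence $\Sigma^+\ge a^2\Sigma/2$. So $\Sigma$ can first exceed $M^2$, after which $\hat x^2$ can fall into $[\Sigma,a^3\Sigma]$. ⋄

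## 4. Stability of Self-Reflective MPC

### 4.1 A decrease estimate

We measure the size of $\xi=(z,\Sigma)$ by $\sigma(\xi)=|z|^2+\alpha\operatorname{Tr}\Sigma$. There are matrices $Y,Z\succeq0$ such that

$$
l(z,u)+|z|_Y^2-|Az+Bu|_Y^2\quad\text{and}\quad \Phi+Z-A^\top ZA
$$

are positive definite. Indeed, detectability gives $Y_0\succeq0$ with $|Az+Bu|_{Y_0}^2\le|z|_{Y_0}^2-|z|^2+\text{const}\cdot l(z,u)$, and $Y$ is a small multiple of $Y_0$. The same argument gives $Z$, because $(A,\Phi)$ is detectable by stability of $A-BK$.

Set $\Lambda(\xi)=|z|_Y^2+\alpha\operatorname{Tr}(Z\Sigma)$. With $\xi^+$ the predicted successor, define

$$
s(\xi,u)=l(z,u)+\alpha\operatorname{Tr}(\Phi\Sigma)+\Lambda(\xi)-\Lambda(\xi^+)+\alpha\operatorname{Tr}(ZW).
$$

Since $\Sigma^+\preceq\hat A\Sigma\hat A^\top+W$, there are $c,\bar c>0$, depending only on $(A,B,Q,R)$, with

$$
c\,(\sigma(\xi)+|u|^2)\ \le\ s(\xi,u)\ \le\ \bar c\,(\sigma(\xi)+|u|^2)+\alpha\operatorname{Tr}(ZW). \tag{4.1}
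$$

This holds globally for linear plants. For nonlinear plants it holds for all $\Sigma$ and all $(z,u)$ in a neighborhood $\mathcal U$ of the origin.

Write $s_k=s(\xi_k,u_k)$, and let $U_M(\xi_0)$ be the minimum over plans of length $M$ of the *shifted objective*

$$
\sum_{k=0}^{M-1}s_k+|z_M|_P^2+\Lambda(\xi_M).
$$

For $M=N$, the shifted objective equals (2.1), with $\Phi_k$ replaced by $\Phi$, plus a nonnegative constant. In both classes we will prove a bound

$$
U_M(\xi)\le\Gamma\sigma(\xi)+d\qquad(1\le M\le N), \tag{4.2}
$$

where $\Gamma\ge c$ depends neither on $\alpha$ nor on $N$. Put $\kappa=c/\Gamma$, $T=\lceil16/\kappa^2\rceil$, and $N_0=T+1$.

**Lemma 4.1.** *Let $N\ge N_0$ and let (4.2) hold at $\xi_0$. Consider a plan along which (4.1) holds and whose shifted objective is at most $(1+\kappa/4)U_N(\xi_0)$. Then there is a $j\in\{1,\dots,T\}$ with*

$$
\sum_{k=1}^{j-1}s_k+2\Gamma\sigma(\xi_j)\le(1-\kappa/2)\,U_N(\xi_0)+d .
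$$

*Proof.* Write $U=U_N(\xi_0)$. By (4.1), some $j\in\{1,\dots,T\}$ has $\sigma(\xi_j)\le2U/(cT)$, so that $2\Gamma\sigma(\xi_j)\le\kappa U/4$. Moreover, $s_0\ge c\,\sigma(\xi_0)\ge\kappa(U-d)$. The sum is at most $(1+\kappa/4)U-s_0$, and the claim follows. ⋄

### 4.2 Linear plants

Let

$$
\mathcal K=\bigcap_{u}\ \bigcap_{j\ge0}\ker\big(C(u)A^j\big)
$$

be the subspace that no input can reveal. It is invariant under $A$.

**Theorem 4.2.** *Let Assumption 1 hold. There are $\alpha_0$, $N_0$, and $\theta<1$, depending only on $(A,B,Q,R)$, such that the following statements are equivalent for all $C,W,V$ as in Assumption 2, all $\alpha\ge\alpha_0$, and all $N\ge N_0$.*

1. *Some output-feedback controller keeps $\mathbb E|x_k|^2$ bounded.*
2. *The eigenvalues of $A$ on $\mathcal K$ lie in the open unit disc.*
3. *Self-reflective MPC satisfies*
$$\mathbb E\big(|x_k|^2+|u_k|^2\big)\le c_1\theta^k\big(|\hat x_0|^2+\alpha\operatorname{Tr}\Sigma_0\big)+c_2,$$
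*with constants that do not depend on the initial distribution.*

*Proof.* Clearly, 3 implies 1.

Suppose that 2 fails. Condition on $x_0$, on any randomization of the controller, on all $v_k$, and on the components of all $w_k$ orthogonal to $\mathcal K$. These variables determine all measurements and inputs. The remaining components of the $w_k$ are conditionally independent, with variance at least $\lambda_{\min}(W)I$ on $\mathcal K$. Hence

$$
\mathbb E|x_k|^2\ge\lambda_{\min}(W)\sum_{j<k}\|A^j|_{\mathcal K}\|^2\ge\lambda_{\min}(W)\,k ,
$$

and 1 fails. It remains to show that 2 implies 3.

*Step 1: proof of (4.2).* Choose inputs $u^1,\dots,u^n$ such that the unobservable subspaces $\mathcal K_i$ of the pairs $(A,C(u^i))$ intersect in $\mathcal K$. Apply each of them $n$ times in a row. Let $\Pi$ be the orthogonal projector onto the unobservable subspace of this sequence of length $n^2$.

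If $z$ lies in that subspace, then $A^{(i-1)n}z\in\mathcal K_i$ for every $i$. By invariance, $A^{n^2}z\in\mathcal K$. A least-squares estimator recovers the component $(I-\Pi)$ of the initial error, up to noise that does not depend on $\Sigma_0$. The Kalman filter is at least as accurate. Therefore, whatever inputs follow,

$$
\operatorname{Tr}\Sigma_{n^2+j}\le\|A^{n^2+j}\Pi\|^2\operatorname{Tr}\Sigma_0+D_j ,
$$

where $D_j$ is independent of $\Sigma_0$. By statement 2, $\mathcal K$ lies in the stable spectral subspace of $A$. Thus $\|A^{n^2+j}\Pi\|\to0$ at a rate that depends only on $A$.

Form a block consisting of these $n^2$ inputs and $\tau_1$ steps of $u_k=-Kz_k$. For a suitable $\tau_1$, the size at the end of the block is at most $\frac12\sigma(\xi_0)+D$. Inside the block, $\sigma(\xi_k)+|u_k|^2\le\Gamma_0\sigma(\xi_0)+D$. Here $\tau_1$ and $\Gamma_0$ depend only on $(A,B,Q,R)$. The sensor, the noise, and $\alpha$ enter only through $D$. Repeating the block and using (4.1) gives (4.2), with $\Gamma$ depending only on $(A,B,Q,R)$.

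*Step 2: the effect of a measurement.* Let $\xi_0$ be the current estimate, take the optimal plan, and let $j$ be as in Lemma 4.1. The next estimate is $(z_1+\delta,\Sigma_1)$, where the filter correction $\delta$ satisfies

$$
\mathbb E\{|\delta|^2\mid\text{past}\}\le\|A\|^2\operatorname{Tr}\Sigma_0\le\frac{\|A\|^2}{c\,\alpha}\,U_N(\xi_0). \tag{4.3}
$$

From the next estimate, apply the old inputs $u_1,\dots,u_{j-1}$ unchanged, and then use (4.2). Since the inputs are unchanged, so are the predicted variances. The predicted states move by $A^{k-1}\delta$, with $k\le T$.

The function $s$ is a positive definite quadratic form in $(z,u)$ plus a nonnegative term independent of $z$. Young's inequality and Lemma 4.1 therefore give

$$
\begin{aligned}
U_N(z_1+\delta,\Sigma_1)&\le(1+\kappa/4)\sum_{k=1}^{j-1}s_k+2\Gamma\sigma(\xi_j)+c_3|\delta|^2+d\\
&\le(1-\kappa/4)\,U_N(\xi_0)+c_3|\delta|^2+3d ,
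\end{aligned}
$$

where $c_3$ depends only on $(A,B,Q,R)$. Set $\alpha_0=\max\{1,\,8c_3\|A\|^2/(c\kappa)\}$ and $\theta=1-\kappa/8$. By (4.3),

$$
\mathbb E\{U_N^+\mid\text{past}\}\le\theta\,U_N+3d .
$$

Iterate this inequality and bound the initial value by (4.2). Statement 3 follows from (4.1) and $\mathbb E|x_k|^2=\mathbb E(|\hat x_k|^2+\operatorname{Tr}\Sigma_k)$. ⋄

**Remark 4.1.** The proof also applies to plans that are optimal only within the factor $1+\kappa/4$. Moreover, $\Phi$ may be replaced by $Q$, and the terminal cost by $|z_N|_{Q_T}^2+\alpha\operatorname{Tr}(Q_T\Sigma_N)$ with any $Q_T\succeq0$. Thus the belief-space MPC of [2] is stable under the same condition, once its variance terms carry a large enough weight. Proposition 3.1 shows that $\alpha_0$ in Theorem 4.2 cannot be chosen independently of the plant. ⋄

### 4.3 Nonlinear plants

The reference is now ideal state-feedback MPC, which minimizes (2.1) with $\alpha=0$ over all plans and operates without noise. We call a point *admissible* if the ideal trajectory $x_k^\circ$ starting there converges to zero and the optimal plans along it are unique and regular.

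All points near the origin are admissible. There, the optimal plans are small, the objective is strictly convex on small plans, and the feedback is $-Kx+O(|x|^2)$.

**Theorem 4.3.** *Let Assumptions 1 and 3 hold, and fix $\bar W,\bar V,\bar\Sigma\succ0$. There is an $N_0$ with the following property. For every $N\ge N_0$, every admissible $\hat x_0$, every $\varepsilon>0$, and every sufficiently small $\beta>0$, there are $\gamma_0,c_4>0$ such that, if $0<\gamma\le\gamma_0$,*

$$
(W,V,\Sigma_0)=\gamma^2(\bar W,\bar V,\bar\Sigma),\qquad \alpha=\beta/\gamma^2,\qquad |x_0-\hat x_0|,\ |w_k|,\ |v_k|\le\gamma ,
$$

*then (2.1) has a minimizer at every step, and for all $k\ge0$*

$$
|x_k-x_k^\circ|\le\varepsilon,\qquad |x_k-\hat x_k|\le c_4\gamma .
$$

Thus the output-feedback loop follows the ideal loop for all time, although the latter may converge to an unobservable point.

*Proof.* Dividing all variances by $\gamma^2$ and replacing $\alpha$ by $\beta$ changes neither the filter gain nor the controller. We use this normalization, so that $\gamma$ enters only through the actual errors.

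*Step 1: proof of (4.2).* Choose $\tau_1$ with $\|(A-BK)^{\tau_1}A^{\tau_0}\|\le\frac14$. Form a block consisting of a sequence of amplitude $\zeta$ from Assumption 3 and $\tau_1$ steps of $u_k=-Kz_k$.

For small $z_0$ and $\zeta$, the states and inputs in the block are $O(|z_0|+\zeta)$, and the final state has norm at most $\frac12|z_0|+O(\zeta)$. Inside the block, $\operatorname{Tr}\Sigma_k=O(\operatorname{Tr}\Sigma_0+1)$. The constants in these bounds do not depend on $\zeta$.

By compactness, finitely many probing sequences serve all $z_0$ in a closed ball, with a uniform lower bound on their observability Gramians. Comparison with least squares bounds the final $\operatorname{Tr}\Sigma$ by a number $D(\zeta)\ge1$ that does not depend on $\Sigma_0$. Repeating the block gives (4.2) near the origin, with

$$
d\le\text{const}\cdot N\big(\zeta^2+\beta D(\zeta)\big)
$$

and with $\Gamma$ independent of $N$, $\zeta$, and $\beta$. This fixes $\kappa$ and $N_0$.

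*Step 2: an invariant set.* Fix $N\ge N_0$. By continuity there is an $r>0$ such that all plans with $|z_0|\le r$ and $|u_k|\le r$ stay in $\mathcal U$, are regular, and satisfy $\|\Phi_k-\Phi\|\le c\kappa/12$. In this proof, $U_M$ denotes the minimum over this box of inputs. By Step 1, (4.2) holds for $|z|\le r_1$ and small $\zeta$, with some $r_1\le r/2$.

Choose $b>0$ with

$$
2b/c\le\min\{r_1^2,\varepsilon^2/16\},\qquad 2b<\lambda_{\min}(R)\,r^2 .
$$

Then choose $\zeta$, and then $\beta$, so small that $d\le\kappa b/8$. The set

$$
\mathcal S=\{\xi:\ |z|\le r,\ U_N(\xi)\le b\}
$$

is compact, and $\sigma\le b/c$ on it.

Let $\xi_0\in\mathcal S$. On the box, replacing $\Phi$ by $\Phi_k$ changes the shifted objective by a relative amount of at most $\kappa/12$. In particular, some plan in the box has value at most $2b$ in (2.1). Every regular plan outside the box has value at least $\lambda_{\min}(R)r^2$. Hence the minimizers of (2.1) exist and lie in the box. They satisfy the hypothesis of Lemma 4.1, because $(1+\kappa/12)/(1-\kappa/12)\le1+\kappa/4$.

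Along such a plan, $|z_k|^2\le2b/c\le r_1^2$ for $k<N$, so (4.2) applies at $\xi_j$. Consequently,

$$
U_N(\xi_1)\le(1-\kappa/2)b+2d\le(1-\kappa/4)b .
$$

The function $U_N$ is uniformly continuous on compact sets. Thus there is a $\delta_0>0$ such that $(z_1+\delta,\Sigma_1)\in\mathcal S$ whenever $\xi_0\in\mathcal S$ and $|\delta|\le\delta_0$.

*Step 3: the filter error.* While the estimate is in $\mathcal S$, after the first step, we have $\bar W\preceq\Sigma\preceq\frac{b}{c\beta}I$, and $L$ is bounded. With $e=x-\hat x$ and $E=\hat A(I-L\hat C)$, a Taylor expansion gives

$$
e^+=Ee+O(|e|^2+\gamma),\qquad \delta=\hat x^+-f(\hat x,u)=O(|e|+\gamma). \tag{4.4}
$$

The variance recursion implies $E\Sigma E^\top\preceq\Sigma^+-\bar W\preceq\vartheta^2\Sigma^+$ for some $\vartheta=\vartheta(\beta)<1$. Hence

$$
|e^+|_{(\Sigma^+)^{-1}}\le\vartheta\,|e|_{\Sigma^{-1}}+O(|e|^2+\gamma).
$$

Suppose that the estimate enters $\mathcal S$ with $e=O(\gamma)$. For small $\gamma$, induction shows that $e$ remains $O(\gamma)$, that $|\delta|\le\delta_0$, and that the estimate never leaves $\mathcal S$.

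*Step 4: the transient.* Choose $k_0\ge1$ such that $\Gamma|x_k^\circ|^2\le b/4$ for all $k\ge k_0$. On regular plans, (2.1) is bounded below by the nominal objective, which is coercive. At $x_k^\circ$ the nominal minimizer is unique and regular. Therefore, for bounded $\Sigma$, the minimizers of (2.1) exist and converge to it as $(\hat x,\beta)\to(x_k^\circ,0)$.

By induction over $k\le k_0$, sufficiently small $\beta$ and corrections $\delta$ keep $\hat x_k$ arbitrarily close to $x_k^\circ$, with bounded inputs and variances. By (4.4), the errors and corrections are $O(\gamma)$ on this finite interval. For small $\beta$ and $\gamma$, (4.2) thus places the estimate at time $k_0$ in $\mathcal S$, and Step 3 applies. From then on, both $|\hat x_k|$ and $|x_k^\circ|$ are at most $\varepsilon/4$. ⋄

## 5. Loss Relative to Optimal Dual Control

Stability does not say how much is lost by planning the excitation in advance. This section answers that question for linear plants that can be sampled quickly. We consider

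$$
dx=(Ax+Bu)\,dt+dw,\qquad dy=C(u)x\,dt+dv .
$$

Here $w$ and $v$ are independent Brownian motions with variance rates $W\succ0$ and $I$. The initial state is an independent nondegenerate Gaussian vector.

**Assumption 4.** The pair $(A,B)$ is stabilizable, $Q,R\succ0$, and $C$ is a Borel function with $\|C(u)\|\le\text{const}\cdot(1+|u|)$.

A *controller* has deterministic sampling times $0=t_0<t_1<\cdots\to\infty$. On $[t_k,t_{k+1})$ it applies a constant input, which is any measurable function of the past measurements and of an independent random seed. It is *affine* if this input equals $a_k+\int_0^{t_k}G_k(t)\,dy(t)$, with deterministic $a_k$ and bounded deterministic $G_k$.

Let $J^*$ and $J^{\rm aff}$ be the infima of

$$
\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^Tl(x,u)\,dt
$$

over all controllers and over the affine ones, respectively.

From now on, $P$ is the stabilizing solution of the continuous-time Riccati equation, $K=R^{-1}B^\top P$, and $\Phi=K^\top RK$. Completing the square gives

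$$
l(x,u)+2x^\top P(Ax+Bu)=|u+Kx|_R^2 . \tag{5.1}
$$

Let $\mathcal M$ be the closed convex hull of the triples $\big(u,\ |u|_R^2,\ C(u)^\top C(u)\big)$. Define $J^{\rm low}$ as the value of the convex program

$$
\begin{aligned}
\inf\quad&|\bar x|_Q^2+\max\big\{\,q,\ \ |\bar u|_R^2+\operatorname{Tr}(PW)+\operatorname{Tr}(\Phi\Omega^{-1})\,\big\}\\
\text{s.t.}\quad&(\bar u,q,S)\in\mathcal M,\qquad A\bar x+B\bar u=0,\\
&\Omega\succ0,\qquad A^\top\Omega+\Omega A+\Omega W\Omega\preceq S .
\end{aligned} \tag{5.2}
$$

The second term in the maximum contains a stationary version of the self-reflective penalty. The next lemma shows that it bounds the cost of every dual controller from below, at any noise level.

**Lemma 5.1.** *Under Assumption 4, we have $J^{\rm low}\le J^*$.*

*Proof.* Take a controller with finite cost $J$. On each sampling interval, the system is linear and Gaussian conditionally on the past. By induction, the posterior is Gaussian, with mean $\hat x_t$ and a random variance $\Omega_t^{-1}$ satisfying

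$$
\dot\Omega_t=C(u_t)^\top C(u_t)-A^\top\Omega_t-\Omega_tA-\Omega_tW\Omega_t .
$$

The growth bound on $C$ makes all terms integrable on finite intervals. Let $\langle\cdot\rangle$ denote the expected time average over $[0,T]$.

Since $J<\infty$ and $Q\succ0$, there is a sequence $T\to\infty$ along which $\mathbb E|x_T|^2$ is bounded. Along a subsequence, $\langle x\rangle\to\bar x$, and the average of $(u,|u|_R^2,C^\top C)$ tends to some $(\bar u,q,S)\in\mathcal M$. Averaging the plant equation gives $A\bar x+B\bar u=0$.

The maps $\Omega\mapsto\Omega W\Omega$ and $\Omega\mapsto\Omega^{-1}$ are matrix convex. Using Jensen's inequality and $\Omega_T\succeq0$, we obtain

$$
A^\top\langle\Omega\rangle+\langle\Omega\rangle A+\langle\Omega\rangle W\langle\Omega\rangle\preceq\langle C^\top C\rangle+\Omega_0/T,\qquad
\langle\Omega\rangle^{-1}\preceq\langle\Omega^{-1}\rangle\preceq\langle xx^\top\rangle .
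$$

The first inequality bounds $\langle\Omega\rangle$, since $W\succ0$. The second bounds its inverse. A limit point $\Omega$ therefore completes a feasible point of (5.2).

Jensen's inequality gives $J\ge|\bar x|_Q^2+q$. Moreover, Itô's formula and (5.1) give

$$
\langle l\rangle=\operatorname{Tr}(PW)+\langle|u+K\hat x|_R^2\rangle+\operatorname{Tr}(\Phi\langle\Omega^{-1}\rangle)+o(1).
$$

In the limit, the second term is at least $|\bar u+K\bar x|_R^2$. By (5.1), this equals $|\bar x|_Q^2+|\bar u|_R^2$. Hence $J$ dominates the objective of (5.2). ⋄

Program (5.2) lets the same input provide feedback and information at once. A real controller can instead alternate between the two tasks.

**Lemma 5.2.** *Let Assumption 4 hold and let $0<\lambda<1$. Suppose that $(\bar x,\bar u,q,S,\Omega)$ satisfies the constraints of (5.2), with $\lambda S$ on the right-hand side of the last inequality. Then*

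$$
J^{\rm aff}\le|\bar x|_Q^2+(1-\lambda)|\bar u|_R^2+\lambda q+\frac{\operatorname{Tr}(PW)+\operatorname{Tr}(\Phi\Omega^{-1})}{1-\lambda}.
$$

*Proof.* Assume first that $(\bar u,q,S)$ is a finite convex combination of the triples of points $u^i$, with weights $\pi_i$. Put $\Sigma=\Omega^{-1}$. In each period of length $\tau$, proceed as follows.

1. Apply each $u^i$ for the time $\lambda\pi_i\tau$, and run the observer
$$d\hat x=(A\hat x+Bu^i)\,dt+\Sigma C(u^i)^\top\big(dy-C(u^i)\hat x\,dt\big).$$
2. For the remaining time $(1-\lambda)\tau$, run the observer without correction and apply $u=\bar u-K(\hat x-\bar x)/(1-\lambda)$, with $\hat x$ sampled at the start of the period.

This controller is affine. With $\tilde x=x-\bar x$ and $e=x-\hat x$, the averaged closed loop is

$$
d\tilde x=\big((A-BK)\tilde x+BKe\big)\,dt+dw,\qquad de=(A-\lambda\Sigma S)e\,dt+dw-d\tilde v, \tag{5.3}
$$

where $\tilde v$ is independent of $w$ and has variance rate $\lambda\Sigma S\Sigma$. Multiplying the assumed inequality by $\Sigma$ on both sides gives

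$$
(A-\lambda\Sigma S)\Sigma+\Sigma(A-\lambda\Sigma S)^\top+W+\lambda\Sigma S\Sigma\preceq0 .
$$

Thus (5.3) is stable, and the stationary variance of $e$ is at most $\Sigma$.

Let $\mathcal A$ and $\mathcal W$ be the drift matrix and the variance rate of (5.3). At the ends of the periods, the actual vector $(\tilde x,e)$ obeys a linear recursion. Its matrix is $I+\tau\mathcal A+O(\tau^2)$, its constant term is $O(\tau^2)$, and its independent Gaussian noise has variance $\tau\mathcal W+O(\tau^2)$. For small $\tau$ this recursion is stable, and its stationary moments differ from those of (5.3) by $O(\tau)$. The second moments also change by $O(\tau)$ within a period.

The average cost is therefore

$$
|\bar x|_Q^2+\lambda q+(1-\lambda)|\bar u|_R^2+\mathbb E|\tilde x|_Q^2+\frac{\mathbb E|K(\tilde x-e)|_R^2}{1-\lambda}+O(\tau),
$$

with expectations taken under the stationary law of (5.3). By (5.1),

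$$
\mathbb E|\tilde x|_Q^2+\mathbb E|K(\tilde x-e)|_R^2=\operatorname{Tr}(PW)+\mathbb E|Ke|_R^2\le\operatorname{Tr}(PW)+\operatorname{Tr}(\Phi\Sigma).
$$

Letting $\tau\to0$ proves the bound.

A general point of $\mathcal M$ is a limit of finite combinations $(\bar u',q',S')$. Use these with the same $\Sigma$, and add $\lambda(\bar u-\bar u')/(1-\lambda)$ to the feedback input, so that the mean input remains $\bar u$. Stability of (5.3) is an open condition, and its stationary moments are continuous in the data. Thus the bound persists. ⋄

**Theorem 5.3.** *Under Assumption 4,*

$$
J^{\rm low}\ \le\ J^*\ \le\ J^{\rm aff}\ \le\ \rho\,J^{\rm low}.
$$

*If $C$ is linear in $u$, then $\rho$ can be replaced by $2$. If $C$ is affine in $u$, then (5.2) is a semidefinite program of size polynomial in the dimensions, and $2\dim u$ probing points suffice.*

*Proof.* Take a feasible point of (5.2) with value $j$, and put $j_0=|\bar x|_Q^2+|\bar u|_R^2$. Both $q-|\bar u|_R^2$ and $\operatorname{Tr}(PW)+\operatorname{Tr}(\Phi\Omega^{-1})$ are at most $j-j_0$.

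Since $\lambda^2\le\lambda$, the matrix $\lambda\Omega$ satisfies the hypothesis of Lemma 5.2. Hence

$$
J^{\rm aff}\le j_0+\Big(\lambda+\frac1{\lambda(1-\lambda)}\Big)(j-j_0).
$$

The best choice, $\lambda\approx0.469$, gives $J^{\rm aff}\le\rho j$. Together with Lemma 5.1, this proves the first claim.

If $C$ is linear, replacing each $u$ by $\pm u/\sqrt\lambda$ with equal weights shows that $(0,q/\lambda,S/\lambda)\in\mathcal M$. Apply Lemma 5.2 to this triple, with $\bar x=0$ and the original $\Omega$. This gives $J^{\rm aff}\le j+j/(1-\lambda)$, and we let $\lambda\to0$.

Finally, let $C(u)=C_0+\sum_iu_iC_i$. Then $\mathcal M$ is the image of the set $\{(\bar u,X):X\succeq\bar u\bar u^\top\}$ under the affine map

$$
q=\operatorname{Tr}(RX),\qquad S=C_0^\top C_0+\sum_i\bar u_i\big(C_0^\top C_i+C_i^\top C_0\big)+\sum_{i,j}X_{ij}C_i^\top C_j .
$$

This image is closed because $R\succ0$. Each pair $(\bar u,X)$ is realized by the equally weighted points $\bar u\pm\sqrt{\dim u}\;b_i$, where the $b_i$ are the columns of $(X-\bar u\bar u^\top)^{1/2}$. The remaining nonlinear terms in (5.2) become linear matrix inequalities by Schur complements. ⋄

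## 6. Case Study

This section shows that the factor $\rho$ is not an artifact of the relaxation or of the switching scheme. Consider the system with $n\ge2$ states and inputs given by

$$
A=\tfrac12I,\quad B=R=I,\quad Q=W=\varepsilon I,\quad x_0\sim\mathcal N(0,I),\quad
C(u)=\begin{cases}I&\text{if }|u|^2=n,\\0&\text{otherwise.}\end{cases}
$$

Its sensor works only at one input amplitude. An affine controller cannot meet this amplitude while it applies feedback, but a nonlinear controller can.

**Theorem 6.1.** *For this system, $J^{\rm aff}\ge\rho n$ and $\limsup_{\varepsilon\to0}\limsup_{n\to\infty}J^*/n\le1$. Consequently, the supremum of $J^{\rm aff}/J^*$ over all systems with $J^*<\infty$ that satisfy Assumption 4 equals $\rho$.*

*Proof. Affine controllers.* A Gaussian vector is either deterministic or lies on a given sphere with probability zero. By induction over the sampling times, the closed loop is therefore Gaussian, and $C(u_t)=\chi_tI$ almost surely for a deterministic $\chi_t\in\{0,1\}$. The input is deterministic whenever $\chi_t=1$.

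The posterior variance is $\varsigma_tI$, with $\dot\varsigma=\varsigma+\varepsilon-\chi\varsigma^2$. Hence $1/\varsigma\le p$, where $\dot p=\chi-p$ and $p_0=1$.

Let $X$, $\hat X$, and $\nu^2$ be the traces of the variances of $x$, $\hat x$, and $u$, each divided by $n$. Then $X=\hat X+\varsigma\ge2(\hat X\varsigma)^{1/2}$. Since $u$ is a function of the measurements, we also have $\dot X\ge X-2\nu\hat X^{1/2}$. As $\nu=0$ whenever $\chi=1$, it follows that

$$
\frac{d}{dt}\log X\ \ge\ 1-(1-\chi)\,\nu\sqrt p . \tag{6.1}
$$

Suppose that the cost is finite. Choose a sequence $T\to\infty$ along which $X_T$ is bounded and $\langle\chi\rangle\to\lambda$. Because $0<p\le1$, averaging the equations for $p$ and $p^2$ gives $\langle p\rangle\to\lambda$ and $\langle\chi p\rangle=\langle p^2\rangle+o(1)$. Therefore

$$
\langle(1-\chi)p\rangle\le\lambda(1-\lambda)+o(1).
$$

Averaging (6.1) and applying the Cauchy–Schwarz inequality yields

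$$
1-o(1)\le\langle\nu^2\rangle\big(\lambda(1-\lambda)+o(1)\big).
$$

In particular, $0<\lambda<1$. The input cost per coordinate is at least $\langle\chi\rangle+\langle\nu^2\rangle$. Thus $J^{\rm aff}/n\ge\lambda+1/(\lambda(1-\lambda))\ge\rho$.

*A nonlinear controller.* Fix $\eta\in(0,1)$ and put $L=1/(1-\eta)$. Divide each period $[0,\tau]$ into three intervals that carry the fractions $\frac{1-\eta}2,\frac{1-\eta}2,\eta$ of the weight $e^{-t/2}\,dt$.

At the start of the period, set $u^\circ=-\hat x$. Let $b_1$ be the projection of $Lu^\circ$ onto the ball of radius $\sqrt n$. Choose $b_2\perp b_1$ measurably with $|b_1|^2+|b_2|^2=n$. In the three intervals, apply

$$
b_1+b_2,\qquad b_1-b_2,\qquad \big(u^\circ-(1-\eta)b_1\big)/\eta .
$$

The sensor works during the first two intervals, and there the observer uses the gain $L$. In the third interval it makes no correction.

The weighted mean of the three inputs is $u^\circ$. At the end of the period they therefore have exactly the same effect on the state as the constant input $u^\circ$. Moreover, the observer error does not depend on the inputs. At the ends of the periods, $(x,e)$ is thus a linear Gaussian process with independent, identically distributed coordinates. Each coordinate has the averaged dynamics

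$$
dx=\big(-\tfrac12x+e\big)\,dt+dw,\qquad de=-\tfrac12e\,dt+dw-\sqrt L\,dv .
$$

As in Lemma 5.2, the stationary variances of $x$ and $\hat x$ per coordinate are $2L+5\varepsilon+O(\tau)$ and $L+2\varepsilon+O(\tau)$.

The third input has norm $\big(|u^\circ|-(1-\eta)\sqrt n\big)_+/\eta$. By the law of large numbers, $|u^\circ|^2/n$ converges in mean square to the variance of a coordinate of $\hat x$. Letting $n\to\infty$ and then $\tau\to0$ gives

$$
\limsup_{n\to\infty}\frac{J^*}{n}\le1-\eta+\frac{\big(\sqrt{L+2\varepsilon}-1+\eta\big)^2}{\eta}+\varepsilon(2L+5\varepsilon).
$$

As $\varepsilon\to0$, the right-hand side tends to $1+O(\eta)$. Since $\eta$ is arbitrary, the second claim follows. Theorem 5.3 gives the matching upper bound on the ratio. ⋄

## 7. Conclusions

This paper has shown that self-reflective MPC is stable for a sufficiently large variance weight and horizon, and that no single weight works for all plants. For linear plants it succeeds whenever any controller does. For nonlinear plants with small bounded noise it follows the state-feedback MPC trajectory for all time. In addition, for linear plants in continuous time, planned probing with affine feedback loses at most the factor $\rho$ against optimal dual control, and this factor is exact.

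The performance bound is proved for the periodic controller of Section 5 under fast sampling. It is not claimed for the receding horizon controller (2.1), for a prescribed sampling time, or for nonlinear plants. The sensor in Section 6 is discontinuous, and the best factor for sensors that are linear in the input remains open.
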